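\documentclass[11pt,leqno]{article}
\usepackage{fullpage,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\F{\mathbb{F}}
\def\K{\mathbb{K}}
\def\pf{\noindent{\bf Proof.} }
\def\qed{\hfill$\Box$\medskip}

\title{Classification of simple $n$-Lie superalgebras up to completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that for $n\geq 3$ every simple $n$-Lie superalgebra over a field of
characteristic $0$ is purely even and, over a larger field, spans a dense
subalgebra of one of the four linearly compact $n$-Lie algebras of Cantarini
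and Kac. No topology, grading or finiteness condition is assumed. This answers
their question on the existence of simple $n$-Lie superalgebras, and proves
the conjecture of Camacho, Cao, Omirov and Tan that every simple $n$-Lie
algebra embeds in a Jacobian algebra modulo constants.
\end{abstract}

\section*{Introduction}

An $n$-Lie algebra, in the sense of Filippov \cite{F}, is a vector space $\g$
with a skew-symmetric $n$-linear bracket for which all the operators
$D_a:v\mapsto[a_1,\dots,a_{n-1},v]$ are derivations:
\begin{equation}\label{FJ}
D_a[b_1,\dots,b_n]=\sum_{j=1}^n[b_1,\dots,D_ab_j,\dots,b_n].
\end{equation}
The usual rule of signs gives the notion of an $n$-Lie superalgebra. It is
called simple if its bracket is non-zero and it has no non-trivial graded
ideals. Throughout the paper $n\geq3$ and all fields have characteristic $0$.

There are four basic examples over a field $\K$:
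\begin{itemize}
\item[(i)] $O^n$, the space $\K^{n+1}$ with the vector product;
\item[(ii)] $S^n$, the space $\K[[x_1,\dots,x_n]]/\K1$ with the Jacobian
bracket $\det(\partial_iv_j)$;
\item[(iii)] $W^n$, the space $\K[[x_1,\dots,x_{n-1}]]$, where
$[v_1,\dots,v_n]$ is the determinant with rows
$(v_j)$, $(\partial_1v_j),\dots,(\partial_{n-1}v_j)$;
\item[(iv)] $SW^n$, the space $\K[[x]]^{n-1}$ of vectors
$v=(v^1,\dots,v^{n-1})$, where the $k$-th component of $[v_1,\dots,v_n]$ is
the determinant with rows $(v^1_j),\dots,(v_j^{n-1})$, $(dv_j^k/dx)$.
\end{itemize}
Let $\K$ be algebraically closed. Ling \cite{L} showed that $O^n$ is the only
finite-dimensional simple $n$-Lie algebra over $\K$. Cantarini and Kac
\cite[Theorem 0.1]{CK} proved that a linearly compact $n$-Lie superalgebra over
$\K$, with non-zero bracket and no non-trivial closed ideals, is isomorphic to
one of (i)--(iv). (For the quotient by constants in (ii), see
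\cite[Remark 4.2]{CK}.) In their Appendix A they asked which simple $n$-Lie
algebras exist without linear compactness, and in particular whether a simple
$n$-Lie superalgebra can have a non-zero odd part.

Many simple $n$-Lie algebras carry no such topology. Examples are Pozhidaev's
algebras \cite{P}, and the derived central quotients of simple Poisson $n$-Lie
algebras, whose simplicity is due to Mashurov \cite{M}. Cao, Omirov and Tan
\cite{COT} showed that one of Pozhidaev's families is absent from the list in
that appendix, unless derived algebras and central quotients are allowed.
Recently Camacho, Cao, Omirov and Tan \cite{CCOT} embedded these and other
examples in derived central quotients of Jacobian algebras. They conjectured
that every infinite-dimensional simple $n$-Lie algebra over an algebraically
closed field has such an embedding. All these examples are built on a
commutative algebra which is given in advance.

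Our main result applies to an arbitrary simple $n$-Lie superalgebra.

\begin{theorem}\label{main}
Let $\g$ be a simple $n$-Lie superalgebra, $n\geq3$, over a field $\F$ of
characteristic $0$.
\begin{itemize}
\item[(a)] There are an algebraically closed field $\K\supset\F$ and an
$\F$-linear embedding of $\g$ in one of the $n$-Lie algebras $O^n$, $S^n$,
$W^n$, $SW^n$ over $\K$, such that the $\K$-span of the image is dense.
\item[(b)] The odd part of $\g$ is zero.
\end{itemize}
\end{theorem}

\begin{corollary}\label{cor}
Every simple $n$-Lie algebra over $\F$ embeds in $\K[[x_1,\dots,x_n]]/\K1$,
with the Jacobian bracket, for some field $\K\supset\F$. In particular the
conjecture of \cite{CCOT} is true.
\end{corollary}

Theorem \ref{main} describes simple $n$-Lie algebras up to extension of scalars
and completion. We do not attempt to list the dense simple subalgebras of
(i)--(iv). The theorem is false for $n=2$, and it is false in positive
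characteristic by \cite[Remark 3.2]{CK}.

The classification of \cite{CK} is an ingredient of the proof, and our task is
to produce the topology. Let $L(\g)$ be the span of the $D_a$, let $U(\g)$ be
the unital associative algebra which they generate, and let $U_k(\g)$ be the
span of the products of at most $k$ of them. We say that $\g$ has {\em finite
length} if $U(\g)=U_N(\g)$ for some $N$.

Suppose first that $\g$ is finitely generated. The symbols of the $D_a$ in
${\rm gr}\,U(\g)$ satisfy the Pl\"ucker relations. If the length is infinite,
this gives a point of a Grassmannian, and the point gives a linearly compact
completion of $\g$ (Section \ref{S2}). The other case is settled by the
following theorem.

\begin{theorem}\label{length}
A finitely generated simple $n$-Lie superalgebra of finite length is
finite-dimensional over its centroid.
\end{theorem}

To prove it we adjoin odd elements $x$ to $\g$. Starting from the brackets
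$[x,\dots,x]$ we build inner derivations $c$ such that a product containing
many copies of $c$ vanishes, unless it contains a far larger number of other
factors (Section \ref{S3}). Finite length and the density theorem turn this
into an identity which is impossible in infinite dimension (Section \ref{S4}).
In Section \ref{S5} we remove the assumption of finite generation.

Several ideas come from elsewhere. The elements $c$ are modelled on Kostrikin's
sandwiches \cite{Ko}, and the use of density follows the theory of generalized
identities \cite{Ma}. Lemma \ref{point} is a relative of the decomposability of
Nambu tensors \cite{AG}, \cite{Ga}. For Lie algebras, subalgebras of finite
codimension were extracted from polynomial identities by Razmyslov \cite{R}.
Finite multiplicative length also plays a part in the recent work of Shestakov
and Zelmanov \cite{SZ} on simple Jordan superalgebras. For $n=3$ we rely on two
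theorems about Jordan algebras, stated in Section \ref{S3}.

\section{Preliminaries on $n$-Lie superalgebras}\label{S1}

Subalgebras and ideals are graded, and the bracket is even (see Remark
\ref{odd}). Formulas are written for even arguments and extended by the rule of
signs. The symbol $\pm$ is a sign which depends only on the positions and
parities of homogeneous arguments. We denote by $\Gamma$ the free
supercommutative algebra on countably many even and countably many odd
generators. Then $\Gamma\otimes\g$ is an $n$-Lie superalgebra, and multiplying
an element by an odd generator changes its parity. Hence a multilinear identity
of $n$-Lie superalgebras may be checked on even arguments only, or on odd
arguments only.

We regard the index of $D_a$ as an element of $\Lambda^{n-1}\g$, and write
$D\cdot b$ for the action of a derivation $D$ on exterior powers. By
(\ref{FJ}), $[D,D_b]=D_{D\cdot b}$. Consequently $[U_i,U_j]\subset U_{i+j-1}$.
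For any derivation $D$ we have
\begin{equation}\label{der}
D[b_1,\dots,b_n]=\sum_j(-1)^{n-j}D_{b_1,\dots,\widehat{b_j},\dots,b_n}Db_j .
\end{equation}
Taking $D=[\,\cdot\,,a_2,\dots,a_{n-1},v]$, we get
\begin{equation}\label{left}
D_{[b_1,\dots,b_n],a_2,\dots,a_{n-1}}=\sum_j(-1)^{n-j}
D_{b_1,\dots,\widehat{b_j},\dots,b_n}D_{b_j,a_2,\dots,a_{n-1}} .
\end{equation}

Part (a) of the next lemma also follows from \cite{FHSW}.

\begin{lemma}\label{sl2}
\begin{itemize}
\item[(a)] The double bracket $[a_1,\dots,a_{n-1},[b_1,\dots,b_n]]$ vanishes if
at least $n+1$ of its arguments are equal to the same odd element $x$.
\item[(b)] Let $1\leq r\leq n-1$. Then
$[b_1,\dots,b_n]\wedge v_2\wedge\dots\wedge v_r$ is a linear combination, with
universal coefficients, of elements $D_a\cdot(a'_1\wedge\dots\wedge a'_r)$,
where $(a,a')$ runs over the rearrangements of $(b,v)$.
\end{itemize}
\end{lemma}

\pf For a superspace $E$, the group $GL_2$ acts on
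$\Lambda(E\oplus E)=\Lambda E\otimes\Lambda E$. The subspace
$\Lambda^iE\otimes\Lambda^jE$ has $sl_2$-weight $i-j$, and the raising operator
is
$$e(a\otimes b)=\sum_l(-1)^{l-1}(a\wedge b_l)\otimes
(b_1\wedge\dots\widehat{b_l}\dots\wedge b_j).$$
Let $\sigma\in GL_2$ exchange the two copies of $E$, so that
$f=\sigma e\sigma$ is the lowering operator.

(a) Take $E=\g$, and let $M:\Lambda^{n-1}E\otimes\Lambda^nE\to\g$ be the double
bracket. Identity (\ref{FJ}) says that $M=(-1)^{n-1}M\sigma e$. Hence
$M=M(\sigma e)^2=Mfe$. In the irreducible $sl_2$-module of dimension $2s$, the
operator $fe$ acts on the weight $-1$ by $s^2$. So $M$ kills all components
with $s\geq2$. A monomial containing $x$ at least $n+1$ times lies in a
quotient of $S^{n+1}(\F^2)\otimes(\F^2)^{\otimes(n-2)}$, and all highest
weights of this module are at least $3$.

(b) Let $E$ be spanned by the formal letters $b_i,v_i$. The map
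$e:\Lambda^{n-1}E\otimes\Lambda^rE\to\Lambda^nE\otimes\Lambda^{r-1}E$ is
surjective, since it starts from a non-negative weight. Its composition with
$b\otimes v\mapsto[b]\wedge v$ is $a\otimes a'\mapsto D_a\cdot a'$. \qed

\begin{remark}\label{odd}\em
One may also consider odd brackets for which the $D_a$ are derivations in the
sense of \cite[Definition 1.3]{CK}. The relation in the proof of (a) then
becomes $M=-(-1)^{n-1}M\sigma e$. Since $(-1)^{n-1}\sigma e=1$ on the components
with $s=1$, we get $M=0$. Thus there are no simple superalgebras of this kind.
\end{remark}

\begin{lemma}\label{gen}
Let $\g$ be generated by a finite set $Z$ of homogeneous elements.
\begin{itemize}
\item[(a)] $U(\g)$ is generated by the $D_z$, $z\in Z^{n-1}$. If $\g$ is
perfect, that is $\g=[\g,\dots,\g]$, then $\g=\sum_zD_z\g$.
\item[(b)] For homogeneous $e_{j+1},\dots,e_n$ and $a_1,\dots,a_j$, the bracket
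$[a_1,\dots,a_j,e_{j+1},\dots,e_n]$ lies in
$\sum_{z\in Z^{n-j}}U(\g)[a_1,\dots,a_j,z]$.
\end{itemize}
\end{lemma}

\pf Apply (\ref{left}), respectively (\ref{der}), and use induction on the
total length of the monomials in $Z$. \qed

\begin{lemma}\label{dense}
Let $\g$ be simple, and let $C$ be its centroid, the supercommutant of $U(\g)$
in ${\rm End}\,\g$. Then $C$ is a purely even field, the bracket is
$C$-multilinear, and $U(\g)$ is dense in ${\rm End}_C\,\g$.
\end{lemma}

\pf By skew-symmetry, an element of $C$ can be moved from a bracket to any one
of its arguments. Moving two elements of $C$ to different arguments shows that
they supercommute on $[\g,\dots,\g]=\g$. Non-zero homogeneous elements of $C$
are invertible by Schur's lemma, and odd elements have square zero. So $C$ is
an even field, and the graded density theorem applies. \qed

\section{The main construction}\label{S2}

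\begin{definition}
A homogeneous linear functional $f$ on an $n$-Lie superalgebra $E$ has
{\em finite rank} if $f([K,E,\dots,E])=0$ for some graded subspace $K$ of finite
codimension.
\end{definition}

If $f$ has finite rank and $D$ is a homogeneous derivation, then $f\circ D$ has
finite rank: replace $K$ by $K\cap D^{-1}K$. The following proof uses the
familiar filtration defined by an open subalgebra, cf.\ \cite{Gu}.

\begin{proposition}\label{completion}
Let $\g$ be simple, and suppose that $\K\otimes_\F\g$ has a non-zero functional
of finite rank for some field $\K\supset\F$. Then Theorem \ref{main} holds for
$\g$.
\end{proposition}

\pf We may assume that $\K$ is algebraically closed. Let $E=\K\otimes\g$, and
let $E^\circ\neq0$ be the span of its functionals of finite rank. For
$f\in E^\circ$ the space $V_f=f\circ L(E)$ is a finite-dimensional subspace of
$E^\circ$, and $f([\,\cdot\,,\dots,\cdot\,])\in\Lambda^nV_f$. Hence
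$X=(E^\circ)^*$ is a linearly compact $n$-Lie superalgebra, and $E\to X$ is a
homomorphism with dense image. The continuous functionals on $X$ have finite
rank, and $[X,\dots,X]$ is dense in $X$.

For homogeneous $f\neq0$ in $E^\circ$, the subspace
$V_f^\perp=\{v\in X\mid f([v,X,\dots,X])=0\}$ is open and proper. It is a
subalgebra by (\ref{der}). Choose a maximal proper open subalgebra $K$ of $X$,
and put
$$K_j=\{v\in X\mid U_j(X)v\subset K\}.$$
This subspace is open, being the annihilator of the finite-dimensional space
$K^\perp\circ U_j(X)$. It is stable under $D_a$ for $a\in K^{n-1}$, because
$D_aK\subset K$ and $[D_a,U_j]\subset U_j$. The intersection of the $K_j$ is
the largest ideal of $X$ contained in $K$. We pass to the quotient by this
closed ideal, and so assume that it is zero.

Suppose that $X$ has a closed ideal $I\neq0,X$. Then $I\not\subset K$, so
$I+K=X$. It follows that each $I+K_j$ is an open ideal. By linear compactness
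$\bigcap_j(I+K_j)=I$, so one of these ideals is proper. Thus $X$ has a non-zero
perfect finite-dimensional quotient, and hence a simple one.

In either case $X$ has a simple linearly compact quotient, in which the image
of $E$ is dense. By \cite{CK} this quotient is one of (i)--(iv). The map from
$\g$ to it is non-zero, hence injective. \qed

In the rest of this section $m=n-1\geq2$.

\begin{lemma}\label{point}
Let $E$ be an $n$-Lie superalgebra, and let $f_1,\dots,f_m$ be linearly
independent even functionals on $E$. Suppose that
$\chi=f_1\wedge\dots\wedge f_m$ satisfies
\begin{equation}\label{skew}
\chi(D_a\cdot b)=-\chi(D_b\cdot a),\qquad a,b\in\Lambda^mE .
\end{equation}
Then some non-zero linear combination of the $f_i$ has finite rank.
\end{lemma}

\pf Let $K=\bigcap_i\ker f_i$, let $P$ be an even complement to $K$, and
identify $P^*$ with the span of the $f_i$. For $\beta\in P^*$ define
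$\hat\beta\in\Lambda^{m-1}P$ by $\chi(v\wedge\hat\beta)=\beta(v)$. The form
$\chi$ vanishes when one of its arguments is in $K$. Therefore
$\chi(D_a\cdot(k\wedge\hat\beta))=\beta(D_ak)$ for $k\in K$. If $a$ has two
factors in $K$, then $\chi(D_b\cdot a)=0$ for all $b$. So (\ref{skew}) gives
\begin{equation}\label{KKK}
[K,K,K,E,\dots,E]\subset K .
\end{equation}
For $k,k'\in K$ define a bilinear form on $P^*$ by
$$\omega(k,k')(\alpha,\beta)=\alpha([k,k',\hat\beta]).$$
It is symmetric, by (\ref{skew}) with $a=k\wedge\hat\beta$ and
$b=k'\wedge\hat\alpha$.

Let $k_1,\dots,k_4\in K$ be homogeneous, with $\omega(k_i,k_j)=0$ for
$i\leq2<j$. Put $A=\omega(k_1,k_2)$ and $B=\omega(k_3,k_4)$. Given
$\gamma,\delta\in P^*$, there is $\pi\in\Lambda^{m-2}P$ such that
$v\wedge\pi=\delta(v)\hat\gamma-\gamma(v)\hat\delta$ for all $v\in P$. The
element $\kappa=[k_1,k_2,k_3,\pi]$ lies in $K$. Apply the derivation
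$[\,\cdot\,,k_4,\hat\beta]$ to $\kappa$, and then apply $\alpha$. This
derivation maps $k_1$ and $k_2$ into $K$. So by (\ref{KKK}) only the term in
which it acts on $k_3$ survives, and we obtain
$$\omega(\kappa,k_4)(\alpha,\beta)=
\pm\big(A(\alpha,\gamma)B(\delta,\beta)-A(\alpha,\delta)B(\gamma,\beta)\big).$$
The left-hand side is symmetric in $\alpha,\beta$. Comparing
$(\alpha,\beta)=(\gamma,\delta)$ with $(\alpha,\beta)=(\delta,\gamma)$, we find
\begin{equation}\label{minor}
A(\gamma,\gamma)B(\delta,\delta)+A(\delta,\delta)B(\gamma,\gamma)
=2A(\gamma,\delta)B(\gamma,\delta).
\end{equation}

Choose a graded subspace $K'$ of finite codimension in $K$ for which the span
$\Sigma$ of $\omega(K',K')$ has the least possible dimension. For fixed
homogeneous $k_1,k_2\in K'$, the elements $k\in K'$ with
$\omega(k_1,k)=\omega(k_2,k)=0$ form a graded subspace of finite codimension.
The values of $\omega$ on this subspace still span $\Sigma$. Hence
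(\ref{minor}) holds for all $A,B\in\Sigma$. Taking $A=B$, we see that every
form in $\Sigma$ has rank at most $1$. Therefore $\dim\Sigma\leq1$, and since
$m\geq2$ there is a non-zero $\alpha\in P^*$ in the kernel of all forms in
$\Sigma$.

Now let $k\in K'$, and consider $\alpha([k,v_2,\dots,v_n])$, where each $v_i$
lies in $K$ or in $P$. It vanishes if two of the $v_i$ lie in $K$, by
(\ref{KKK}). It also vanishes if one lies in $K'$ and the others in $P$. The
remaining cases impose only finitely many linear conditions on $k$. So $\alpha$
has finite rank. \qed

\begin{proposition}\label{infinite}
Let $\g$ be finitely generated, perfect, and not of finite length. Then
$\K\otimes\g$ has a non-zero functional of finite rank for some field
$\K\supset\F$.
\end{proposition}

\pf The algebra $R=\bigoplus_kU_k/U_{k-1}$ is supercommutative and generated by
the symbols $\bar D_a$. By assumption $R_k\neq0$ for all $k$. Put
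$G=\Gamma\otimes\g$. By (\ref{left}), the Pl\"ucker relations
\begin{equation}\label{Pl}
\sum_j(-1)^j\bar D_{b_1,\dots,\widehat{b_j},\dots,b_n}
\bar D_{b_j,a_2,\dots,a_m}=0
\end{equation}
hold in $\Gamma\otimes R$.

We claim that for each $k$ there is an $m$-tuple $a(k)$ of even elements of $G$
with $\bar D_{a(k)}^{\,k}\neq0$. For a suitable finite-dimensional subspace
$V\subset G_{\bar0}$, the product map
$(\Lambda^mV)^{\otimes k}\to\Gamma\otimes R_k$ is non-zero. Its source is the
zero weight space of $sl_k$ in $\Lambda^{mk}(V\otimes\F^k)$. Relations
(\ref{Pl}) say that it kills the images of the root vectors, so it factors
through the $sl_k$-coinvariants. By skew Howe duality these form an irreducible
$GL(V)$-module. They are therefore spanned by the $sl_k$-invariant vectors
$(a_1\wedge\dots\wedge a_m)^{\otimes k}$, which proves the claim.

Fix a non-principal ultrafilter on the positive integers. Let $G^\dagger$ and
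$R^\dagger$ be the ultrapowers of $G$ and $\Gamma\otimes R$, taken in each
parity. The sequence $a(k)$ defines an $m$-tuple $e$ of even elements of
$G^\dagger$ such that $\bar D_e$ is not nilpotent in $R^\dagger$. Choose a
homomorphism of $R^\dagger$ to a field $\K$ which does not kill $\bar D_e$. It
kills all odd elements.

The images of the $\bar D_a$ define an even skew-symmetric $m$-linear form
$\chi$ on $E=\K\otimes_\F G^\dagger$. It satisfies (\ref{skew}), because
$D_{D_a\cdot b}=[D_a,D_b]$. Rescale $e_1$ so that $\chi(e)=1$. Relation
(\ref{Pl}) with $b=(v,e_1,\dots,e_m)$ gives
$$\chi(v,a_2,\dots,a_m)=\sum_if_i(v)\chi(e_i,a_2,\dots,a_m),\qquad
f_i(v)=\chi(e_1,\dots,e_{i-1},v,e_{i+1},\dots,e_m).$$
Thus $\chi=f_1\wedge\dots\wedge f_m$, and by Lemma \ref{point} there is a
non-zero functional $f$ of finite rank on $E$.

It may happen that $f$ vanishes on $\g$. However, by Lemma \ref{gen}(a) we have
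$G=\sum_zD_zG$, a finite sum, and hence $G^\dagger=\sum_zD_zG^\dagger$. So
$f([z_1,\dots,z_{n-1},c])\neq0$ for some generators $z_i$ of $\g$ and some
homogeneous $c\in G^\dagger$. The functional
$v\mapsto f([v,z_2,\dots,z_{n-1},c])$ has finite rank, and its restriction to
$\K\otimes\g$ is non-zero. \qed

\section{Sandwiches in $n$-Lie superalgebras}\label{S3}

In this section $G$ is an arbitrary $n$-Lie superalgebra. For homogeneous
$y\in G$, let $X(y)$ be the set of operators $D_{y,a_2,\dots,a_{n-1}}$ with
homogeneous $a_i$. We shall use the following two theorems, both over a field
of characteristic $0$.
\begin{itemize}
\item[(J1)] A special Jordan algebra satisfying an identity $t^k=0$ is solvable
(Zelmanov and Skosyrskii \cite{ZS}).
\item[(J2)] The square of a solvable Jordan algebra is nilpotent (Medvedev and
Zelmanov \cite{MZ}).
\end{itemize}

\begin{lemma}\label{seed}
Let $x\in G$ be odd, and let $y=[x,\dots,x]$.
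\begin{itemize}
\item[(a)] The product of any two elements of $X(y)$ is zero.
\item[(b)] There is an absolute constant $m$ such that, for $n=3$,
$$c_0\ell_1c_1\ell_2\cdots\ell_mc_m=0\qquad
\mbox{for all } c_i\in X(y),\ \ell_i\in L(G).$$
\end{itemize}
\end{lemma}

\pf Let first $n\geq4$. A product of two elements of $X(y)$, applied to a
vector, has the form $\pm[y,Dy,a_3,\dots,a_n]$, where $D$ is a derivation. Here
$Dy$ is a multiple of $w=[x,\dots,x,Dx]$. Applying (\ref{der}) to $y$, we see
that $[y,w,a]$ is a multiple of $D_{x,\dots,x}[x,w,a]$. Applying (\ref{der}) to
$w$, we write $[x,w,a]$ as a sum of terms $D_bv$ in which $b$ contains $x$ at
least $n-2$ times. The double bracket $D_{x,\dots,x}D_bv$ contains $x$ at least
$2n-3\geq n+1$ times, so it vanishes by Lemma \ref{sl2}(a).

Now let $n=3$. Apart from $x$, both assertions are multilinear, so we may
assume that all arguments are odd. On odd elements the bracket is symmetric,
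and (\ref{FJ}) holds without signs. We may therefore work in the free symmetric
ternary algebra $T$ satisfying (\ref{FJ}), on $x$ and countably many other
generators. In $T$, formula (\ref{left}) reads
\begin{equation}\label{left3}
D_{v,[a,b,c]}=D_{b,c}D_{v,a}+D_{a,c}D_{v,b}+D_{a,b}D_{v,c}.
\end{equation}
For every $a$ we have $0=[D_{a,a},D_{a,a}]=2D_{a,[a,a,a]}=6D_{a,a}^2$. Put
$D=D_{x,x}$ and $X_a=D_{x,a}$. Linearizing, we obtain
\begin{equation}\label{cliff}
D^2=0,\qquad DX_a=-X_aD,\qquad DD_{a,b}+D_{a,b}D=-2(X_aX_b+X_bX_a).
\end{equation}
By (\ref{left3}), $D_{y,a}=3DX_a=-3X_aD$. This proves (a).

The subspace $I=DT$ is killed by $D$ and is stable under all $X_a$ and all
$DD_{a,b}$. By (\ref{left3}) and (\ref{cliff}),
\begin{equation}\label{onI}
X_{[x,a,b]}=X_aX_b+X_bX_a=-\tfrac12DD_{a,b}\qquad\mbox{on } I .
\end{equation}
Thus $J=\{X_a|_I\mid a\in T\}$ is a Jordan subalgebra of ${\rm End}\,I$, and
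$D\ell|_I$ lies in its Jordan square $J^2$ for every $\ell\in L(T)$.

We claim that $X_a^6=0$ on $I$. Put $D'=D_{a,a}$, $u=Da$ and $c=D_{u,u}$. Since
$D^2=0$, we have $2c=[D,[D,D']]=-2DD'D$. Hence $[u,u,u]=cu=0$. By
(\ref{left3}), $cD_{u,v}=0$ for all $v$. As $c^2=0$, it follows that
$$(DD')^3D=cD'c=c[D',c]=2cD_{u,D'u}=0 .$$
By (\ref{onI}), $X_a^2=-\frac14DD'$ on $I$, and the claim follows.

Consider the special Jordan algebra $J\oplus I$ of matrices
$\left(\begin{smallmatrix}X&v\\0&0\end{smallmatrix}\right)$, where $X\in J$ and
$v\in I$. It satisfies $t^7=0$. By (J1) and (J2) its square is nilpotent. This
square contains $J^2$ and $JI$. So there is $m$ such that every associative
product of $m$ elements of $J^2$ vanishes on $I$. For $X\in J$ and $Y\in J^2$
we have $XY+YX\in J^2$. Hence a product of elements of $J$, at least $m$ of
which lie in $J^2$, also vanishes on $I$. Finally, for $c_i=D_{y,b_i}$ the
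product in (b) is a multiple of
$$X_{b_0}(D\ell_1)X_{b_1}(D\ell_2)\cdots(D\ell_m)X_{b_m}D=0 .$$
\qed

\begin{definition}
A set $\mathcal C$ of homogeneous elements of $L(G)$ has {\em type $(\tau,C)$}
if, for all $p\geq1$ and $d<\tau p-C$, every product of $p$ elements of
$\mathcal C$ and $d$ elements of $L(G)$, in any order, is zero.
\end{definition}

Let $y$ be as in Lemma \ref{seed}. In a non-zero product, each of the $p-1$
gaps between the elements of $X(y)$ contains at least one factor. For $n=3$,
among any $m$ consecutive gaps there is one containing at least two factors.
Therefore
\begin{equation}\label{rho}
X(y)\mbox{ has type }(\rho,3),\qquad\mbox{where }\rho=1\mbox{ for }n\geq4,\quad
\rho=1+\tfrac1m\mbox{ for }n=3.
\end{equation}
In both cases $(n-1)\rho>2$, which is what makes the next lemma useful.

\begin{lemma}\label{growth}
\begin{itemize}
\item[(a)] If $X(y_1),\dots,X(y_{n-1})$ have type $(\rho,C)$, then
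$c=D_{y_1,\dots,y_{n-1}}$ has type $((n-1)\rho,(n-1)C)$.
\item[(b)] If $c_1$ and $c_2$ have type $(\tau,C)$, then $c=[c_1,c_2]$ has type
$(2\tau-2,2C)$.
\end{itemize}
\end{lemma}

\pf Take a product of $p$ copies of $c$ and $d$ elements of $L(G)$, and move the
latter to the right. We get a sum of terms $c^{(1)}\cdots c^{(p)}u$, where
$u\in U(G)$ and each $c^{(i)}$ is an iterated commutator of $c$ with elements of
$L(G)$. Altogether at most $d$ commutators are taken.

(a) Distribute the commutators over the arguments $y_l$ by the Leibniz rule. In
each resulting term there is an $l$ such that the $p$ copies of $y_l$ have
received at most $d/(n-1)$ derivations in total. Using
$D_{\ell y,a}=[\ell,D_{y,a}]-D_{y,\ell\cdot a}$ repeatedly, we rewrite the term
as a sum of products of $p$ elements of $X(y_l)$ and at most $d/(n-1)$ elements
of $L(G)$. These vanish if $d/(n-1)<\rho p-C$.

(b) Distribute the commutators over $c_1$ and $c_2$. In each term one of them,
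say $c_1$, receives at most $d/2$ in total. Regard the $p$ factors coming from
$c_2$ simply as elements of $L(G)$, and expand all other commutators. We get
products of $p$ copies of $c_1$ and at most $d/2+p$ elements of $L(G)$. These
vanish if $d/2+p<\tau p-C$. \qed

Define multilinear polynomials by
$$s_0(v)=v,\qquad s_{k+1}=[s_k,\dots,s_k],\qquad\Delta_k=D_{s_k,\dots,s_k},
\qquad\Phi_0=\Delta_1,\qquad\Phi_{k+1}=[\Phi_k,\Phi_k],$$
where different occurrences of $s_k$ or $\Phi_k$ have disjoint sets of
variables. The variables of $\Phi_k$ come in groups of $n$, one for each
occurrence of $s_1$, and $\Phi_k$ is skew-symmetric in each group. For a tuple
$x=(x_1,x_2,\dots)$ of odd elements, let $\Phi_k(x)$ be the value of $\Phi_k$
when all variables of the $i$-th group are set equal to $x_i$.

\begin{proposition}\label{thick}
For every $N$ there are $k$ and $p$ such that, in any $n$-Lie superalgebra $G$,
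$$\Phi_k(x)\,u_1\,\Phi_k(x)\,u_2\cdots u_{p-1}\,\Phi_k(x)=0$$
for all tuples $x$ of odd elements and all $u_i\in U_N(G)$.
\end{proposition}

\pf By (\ref{rho}) and Lemma \ref{growth}, $\Phi_k(x)$ has type $(\tau_k,C_k)$,
where $\tau_k=2+2^k((n-1)\rho-2)$ and $C_k=3(n-1)2^k$. Choose $k$ with
$\tau_k>N$, and then $p$ with $N(p-1)<\tau_kp-C_k$. \qed

\section{Proof of Theorem \ref{length}}\label{S4}

Let $\g$ be simple and generated by a finite set $Z$ of homogeneous elements.
We replace $\F$ by the centroid. This preserves finite generation and finite
length, and now $U(\g)$ is dense in ${\rm End}_\F\,\g$ by Lemma \ref{dense}.

\begin{definition}
A multilinear map $Q(v_1,\dots,v_d)$ on $\g$, with $d\geq1$, is
{\em negligible} if there is a finite set of scalar multilinear forms, each in
a non-empty subset of the variables, such that $Q(v)=0$ for every tuple $v$ of
homogeneous elements on which all these forms vanish. We call such a set a
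{\em witness} for $Q$.
\end{definition}

Negligibility is preserved by linear combinations (also with signs depending on
parities), and by composition with a linear map. It is also preserved when the
variables are replaced by homogeneous multilinear maps in disjoint non-empty
sets of variables. The identity map $s_0$ is negligible only if
$\dim\g<\infty$.

\begin{lemma}\label{neg}
If $\g$ has finite length, then $\Delta_q$ is negligible for some $q$.
\end{lemma}

\pf Let $U(\g)=U_N(\g)$. Apply Proposition \ref{thick} to $G=\Gamma\otimes\g$,
and put $\Phi=\Phi_k$. For homogeneous $v\in\g$ and $\varphi\in\g^*$, call
$\theta_{\varphi,v}(x)=\varphi(\Phi(x)v)\in\Gamma$ a {\em coefficient}. For
given $x$ the element $\Phi(x)v$ lies in $\Gamma\otimes W$, where
$W\subset\g$ is finite-dimensional. By density, for any homogeneous $v'\in\g$
there is $u\in U(\g)$ which acts on $W$ as $w\mapsto\varphi(w)v'$. Then
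$u\Phi(x)v=\pm\theta_{\varphi,v}(x)v'$. Choosing $u_{p-1},\dots,u_1$ in this
way, we see that every product of $p$ coefficients vanishes for all $x$.

Take the least $p\geq1$ with this property. If $p=1$, then $\Phi=0$ on $\g$, by
polarization. Otherwise some product $\Theta(x)$ of $p-1$ coefficients is not
identically zero, while $\Theta(x)\Phi(x)=0$ for all $x$. The full polarization
$\tilde\Theta$ of $\Theta$ is a non-zero scalar multilinear form on $\g$. Fix a
tuple $b$ of homogeneous elements with $\tilde\Theta(b)\neq0$. Polarize the
identity $\Theta(x)\Phi(x)=0$, and evaluate it at $(b,v)$, where $v$ is the
tuple of variables of $\Phi$. We get
$$\sum\pm\,\tilde\Theta(\cdots)\,\Phi(\cdots)=0,$$
where the sum is over the ways of sharing the entries of $b$ and $v$, group by
group, between the two factors. One term is $\pm\tilde\Theta(b)\Phi(v)$. In
every other term $\tilde\Theta$ receives at least one entry of $v$. These
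finitely many forms in $v$ are a witness for $\Phi$.

It remains to check that $\Delta_{k+1}$ is a linear combination of instances of
$\Phi_k$, that is, of maps obtained from $\Phi_k$ by substituting monomials for
the variables. This is clear for $k=0$. By Lemma \ref{sl2}(b) with $r=n-1$,
$\Delta_{k+1}$ is a linear combination of commutators $[D_a,D_{a'}]$ in which
each entry of $a$ and $a'$ is $s_k$ or $s_{k+1}$. Since
$s_{k+1}=s_k(s_1,\dots,s_1)$, both $D_a$ and $D_{a'}$ are instances of
$\Delta_k$. Induction on $k$ finishes the proof. \qed

\begin{lemma}\label{descent}
If $s_q$ is not negligible, then neither is $\Delta_q$ nor $s_{q+1}$.
\end{lemma}

\pf Put $s=s_q$. For $1\leq j\leq n$ and a tuple $e=(e_{j+1},\dots,e_n)$ of
homogeneous constants, let
$$Q_j^e=[s(v^1),\dots,s(v^j),e_{j+1},\dots,e_n],$$
where $v^1,\dots,v^j$ are disjoint tuples of variables. We prove by induction
on $j$ that some $Q_j^e$ is not negligible. The cases $j=n-1$ and $j=n$ give
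the lemma.

Suppose that $Q_j^e$ is negligible for all $e$. Let $\mathcal F$ be the union of
witnesses for the finitely many $e\in Z^{n-j}$. By Lemma \ref{gen}(b),
$\mathcal F$ is a witness for all $Q_j^e$ at once. Since $s$ is not negligible,
we can fix a homogeneous value of $v^1$ such that $w_0=s(v^1)\neq0$ and all
forms in $\mathcal F$ involving only $v^1$ vanish. If $j=1$, then $w_0$ is
central, which is impossible.

Let $j>1$, and let $\mathfrak a$ be the span of the homogeneous $w\in\g$ such
that
$$[w,s(v^2),\dots,s(v^j),e]\quad\mbox{is negligible for all } e .$$
Then $w_0\in\mathfrak a$. Moreover $\mathfrak a$ is an ideal. Indeed, for
homogeneous $\ell\in L(\g)$, the map $[\ell w,s,\dots,s,e]$ is a signed sum of
$\ell[w,s,\dots,s,e]$ and of the maps obtained from $[w,s,\dots,s,e]$ by
applying $\ell$ to one variable or to one of the $e_i$. All of these are
negligible if $w\in\mathfrak a$. Hence $\mathfrak a=\g$. This says that every
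$Q_{j-1}^{e}$ is negligible, contrary to the inductive hypothesis. \qed

\noindent{\bf Proof of Theorem \ref{length}.} If $\dim\g=\infty$, then $s_0$ is
not negligible. By Lemma \ref{descent} no $\Delta_q$ is negligible. By Lemma
\ref{neg} the length of $\g$ is then infinite. \qed

\section{Classification of simple $n$-Lie superalgebras}\label{S5}

\begin{proposition}\label{fg}
Theorem \ref{main} holds if $\g$ is finitely generated.
\end{proposition}

\pf If the length is infinite, use Propositions \ref{infinite} and
\ref{completion}. Otherwise $\g$ is finite-dimensional over its centroid $C$, by
Theorem \ref{length}. Any non-zero homogeneous $C$-linear functional on $\g$,
composed with the multiplication map $C\otimes_\F\g\to\g$, has finite rank. So
Proposition \ref{completion} applies again. \qed

The passage to the general case rests on the following property, whose proof
uses $n\geq3$.

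\begin{proposition}\label{local}
Let $\g$ be simple, let $z\neq0$ be a homogeneous element, and let
$Y\subset\g$ be a finite set. There are a finitely generated subalgebra $I$
containing $Y$ and $z$, and an ideal $M$ of $I$, such that $I/M$ is simple and
$z\notin M$.
\end{proposition}

\pf We have $\g=U(\g)z=[\g,\dots,\g]$. So there is a subalgebra $\h$, generated
by a finite homogeneous set $Z\ni z$, such that the ideal $I=U(\h)z$ of $\h$
contains $Y$ and satisfies $z\in[I,\dots,I]$. Then $I$ is perfect. Below all
operators act on $\h$. Let $L_I$ be the span of the $D_i$, $i\in I^{n-1}$, and
let $A$ be the non-unital algebra generated by $L_I$. Note that
$[L_I,L(\h)]\subset L_I$.

First we show that $D_{\eta\wedge a}\in L_I$ for $\eta\in\Lambda^rI$ and
$a\in\Lambda^{n-1-r}\h$, where $r\geq1$. We use descending induction on $r$, the
case $r=n-1$ being trivial. As $I$ is perfect, Lemma \ref{sl2}(b) allows us to
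assume that $\eta=\ell\cdot\eta'$, with $\ell\in L_I$ and
$\eta'\in\Lambda^rI$. Then
$$D_{\eta\wedge a}=[\ell,D_{\eta'\wedge a}]-D_{\eta'\wedge\ell\cdot a}.$$
The first term lies in $L_I$, and the second has $r+1$ arguments in $I$.

Next apply (\ref{left}) to $b=(i_1,\dots,i_{n-1},a_1)$, with $i_l\in I$ and
$a_l\in\h$. One of the terms is $D_iD_a$. Since $n\geq3$, every operator in the
other terms has an argument in $I$. Hence $D_iD_a\in A$, and so
\begin{equation}\label{ideal}
A\,U(\h)\subset A .
\end{equation}

Now we prove that $I$ is finitely generated. Let $I_k$ be the span of the
elements $uz$, where $u$ is a word of length at most $k$ in the operators
$D_a$, $a\in Z^{n-1}$. These spaces are finite-dimensional, and they exhaust
$I$ by Lemma \ref{gen}(a). Fix $c$ with $z\in[I_c,\dots,I_c]$. Consider the
operators $D_iu'$, where $i\in I_{2c}^{\,n-1}$ and $u'$ is a word of length at
most $c+1$. By (\ref{ideal}) they span a finite-dimensional subspace of $A$. So
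there is $k_0$ such that they are all polynomials in the $D_i$,
$i\in I_{k_0}^{\,n-1}$.

Let $u$ be a word of length $k>k_0$. By the Leibniz rule, $uz$ is a sum of
brackets $[v_1,\dots,v_n]$ with $v_l\in I_{c+k_l}$ and $\sum_lk_l=k$. If all
$k_l<k-c$, then all $v_l$ lie in $I_{k-1}$. Otherwise one argument lies in
$I_{k+c}$ and the others lie in $I_{2c}$. The bracket is then a sum of elements
$D_iu'v'$, with $D_iu'$ as above and $v'\in I_{k-1}$. In both cases it belongs
to the subalgebra generated by $I_{k-1}$. Thus $I_{k_0}$ generates $I$.

Consequently $I$ has a maximal ideal $M$, and $I/M$ is simple because $I$ is
perfect. For $\ell\in L(\h)$, (\ref{ideal}) gives $L_I\ell M\subset AM\subset M$.
So $\ell M$ is central in $I/M$, that is, $\ell M\subset M$. Hence $M$ is an
ideal of $\h$. Since $M\neq I$, it does not contain $z$. \qed

\noindent{\bf Proof of Theorem \ref{main}.} Let $X$ be one of (i)--(iv) over a
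field $\K$, and let $0\neq w\in X$. We claim that there are a field
$\K'\supset\K$ and $\K$-linear maps $f,h_1,\dots,h_{2n}:X\to\K'$ such that
$f(w)\neq0$ and
\begin{equation}\label{rank}
f([v_1,\dots,v_n])=\sum_{i_1<\dots<i_n}\lambda_{i_1\dots i_n}
\det\big(h_{i_a}(v_b)\big),\qquad\lambda_{i_1\dots i_n}\in\K' .
\end{equation}
For $O^n$ take $\K'=\K$ and use coordinates. In the other cases let $\K'$ be
the field of fractions of the power series ring, and choose the maps as
follows, adding zero maps if necessary.
\begin{itemize}
\item For $S^n$: $f=\partial_j$ for a suitable $j$, and the $h$'s are
$\partial_i$ and $\partial_i\partial_j$, $1\leq i\leq n$.
\item For $W^n$: $f$ is the inclusion, and the $h$'s are $f$ and the
$\partial_i$.
\item For $SW^n$: $f$ is a suitable component, and the $h$'s are the components
and their derivatives.
\end{itemize}

Now fix a homogeneous $z\neq0$ in $\g$. For each finite $Y\subset\g$, choose
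$I=I_Y$ and $M$ as in Proposition \ref{local}. By Proposition \ref{fg}, $I/M$
embeds in one of (i)--(iv). Hence there are a field $\K_Y\supset\F$ and even
$\F$-linear maps $f,h_1,\dots,h_{2n}:I_Y\to\K_Y$ which satisfy $f(z)\neq0$ and
(\ref{rank}).

Take an ultrafilter on the set of finite subsets of $\g$ which contains
$\{Y\mid Y\supset Y_0\}$ for every finite $Y_0$. Let $\K$ be the ultraproduct of
the fields $\K_Y$. We obtain even $\F$-linear maps
$f,h_1,\dots,h_{2n}:\g\to\K$ which again satisfy $f(z)\neq0$ and (\ref{rank}).
Thus $f$ extends to a non-zero functional of finite rank on $\K\otimes\g$.
Proposition \ref{completion} gives (a), and (b) follows because (i)--(iv) are
purely even. \qed

\noindent{\bf Proof of Corollary \ref{cor}.} It suffices to embed $O^n$, $W^n$
and $SW^n$ in $\K[[x_1,\dots,x_n]]$ with the Jacobian bracket, since a simple
subalgebra meets the constants trivially. Embeddings of these three algebras in
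Jacobian algebras are constructed in \cite{CCOT}; here are maps in the form we
need.

The algebra $O^n$ consists of the linear functions on the quadric
$\sum t_i^2=1$ in $\K^{n+1}$, with the Jacobian bracket of its invariant volume
form. Expand these functions at a point, in formal coordinates for which the
volume form is standard. For $W^n$, add a variable $x_0$ and use
$$v\mapsto\big(1+(n-1)x_0\big)^{1/(n-1)}v .$$
Finally, $SW^n$ embeds in $W^n$ by
$$v\mapsto v^1(x_{n-1})+\sum_{j=2}^{n-1}x_{j-1}\,v^j(x_{n-1}).$$

The ring $\K[[x_1,\dots,x_n]]$ has no non-trivial ideals stable under the
$\partial_i$. It is therefore an algebra of type $S$ over $\F$ in the sense of
\cite[Appendix A]{CK}. It is perfect and its centre is $\K1$, so its derived
central quotient is $S^n$, as the conjecture requires. \qed

\begin{remark}\em
A subspace whose span is dense satisfies the same multilinear identities as the
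whole algebra. So, for each $n\geq3$, the simple $n$-Lie algebras over $\F$
generate at most four varieties, namely those of $O^n$, $S^n$, $W^n$ and $SW^n$.
\end{remark}

\begin{thebibliography}{FHSW}

\bibitem[AG]{AG} D.~Alekseevsky, P.~Guha, On decomposability of Nambu-Poisson
tensor, {\em Acta Math. Univ. Comenian.} 65 (1996), 1--9.

\bibitem[CCOT]{CCOT} L.~M.~Camacho, X.~Cao, B.~A.~Omirov, Y.~Tan, Embeddings of
simple $n$-Lie algebras into derived central quotients of Cantarini--Kac
algebras of type $S$, arXiv:2612.03345.

\bibitem[CK]{CK} N.~Cantarini, V.~G.~Kac, Classification of simple linearly
compact $n$-Lie superalgebras, {\em Comm. Math. Phys.} 298 (2010), 833--853;
arXiv:0909.3284.

\bibitem[COT]{COT} X.~Cao, B.~A.~Omirov, Y.~Tan, The Pozhidaev and
Cantarini--Kac constructions of simple $n$-Lie algebras: distinctions and
realizations, arXiv:2609.07569.

\bibitem[F]{F} V.~T.~Filippov, $n$-Lie algebras, {\em Siberian Math. J.} 26
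(1985), 879--891.

\bibitem[FHSW]{FHSW} T.~Friedmann, P.~Hanlon, R.~P.~Stanley, M.~L.~Wachs, On a
generalization of Lie($k$): a CataLAnKe theorem, {\em Adv. Math.} 380 (2021),
107570.

\bibitem[Ga]{Ga} P.~Gautheron, Some remarks concerning Nambu mechanics,
{\em Lett. Math. Phys.} 37 (1996), 103--116.

\bibitem[Gu]{Gu} V.~Guillemin, A Jordan-H\"older decomposition for a certain
class of infinite dimensional Lie algebras, {\em J. Differential Geom.} 2
(1968), 313--345.

\bibitem[Ko]{Ko} A.~I.~Kostrikin, Sandwiches in Lie algebras, {\em Math.
USSR-Sb.} 38 (1981), 1--9.

\bibitem[L]{L} W.~X.~Ling, {\em On the structure of $n$-Lie algebras}, Thesis,
Siegen, 1993.

\bibitem[Ma]{Ma} W.~S.~Martindale III, Prime rings satisfying a generalized
polynomial identity, {\em J. Algebra} 12 (1969), 576--584.

\bibitem[M]{M} F.~Mashurov, Simple $n$-Lie Poisson algebras, arXiv:2602.05860.

\bibitem[MZ]{MZ} Yu.~A.~Medvedev, E.~I.~Zelmanov, Solvable Jordan algebras,
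{\em Comm. Algebra} 13 (1985), 1389--1414.

\bibitem[P]{P} A.~P.~Pozhidaev, Two classes of central simple $n$-Lie algebras,
{\em Siberian Math. J.} 40 (1999), 1112--1118.

\bibitem[R]{R} Yu.~P.~Razmyslov, Simple Lie algebras in varieties generated by
Lie algebras of Cartan type, {\em Math. USSR-Izv.} 31 (1988), 541--573.

\bibitem[SZ]{SZ} I.~Shestakov, E.~Zelmanov, Simple unital Jordan superalgebras,
arXiv:2606.08354.

\bibitem[ZS]{ZS} E.~I.~Zelmanov, V.~G.~Skosyrskii, Special Jordan nil-algebras
of bounded index, {\em Algebra and Logic} 22 (1983), 444--450.

\end{thebibliography}

\end{document}
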